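\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\X}{\mathcal{X}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\cS}{\overline{\mathcal{S}}}
\newcommand{\CC}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly recurrent Weil-Petersson geodesics]{Asymptotics of Weil-Petersson geodesics that recur away from product strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ending lamination of a Weil-Petersson geodesic ray determines its strong asymptotic class unless the ray converges to the closure of the product strata. We also give a combinatorial criterion which constrains the lamination only along a sequence of windows and involves no annular coefficients. These results contain the recurrent ending lamination theorem of Brock, Masur and Minsky and the narrow ending lamination theorem of Modami. On every surface of complexity at least four, the exceptional case occurs even for minimal filling laminations.
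\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Weil-Petersson (WP) metric on the Teichm\"uller space $\Teich(S)$ of a surface of finite type is negatively curved, but it is incomplete and in general its curvature is not bounded away from zero. Its completion $\X$ is a $\CAT(0)$ space that is not locally compact, and some of its boundary strata are metric products. A geodesic ray may approach these strata, and it may twist arbitrarily much about short curves. Both phenomena make it hard to decide when two rays are asymptotic.

\medskip

Brock, Masur and Minsky \cite{bmm1} associated an ending lamination to each WP ray. They proved that it determines the strong asymptotic class of a \emph{recurrent} ray, one that returns at arbitrarily late times to a compact subset of moduli space. Here rays $r,r'$ are \emph{strongly asymptotic} if $d(r(t+a),r'(t))\to0$ for some $a\in\mathbb R$. Modami \cite[Theorem 1.1]{mod2} reached the same conclusion for a class that includes divergent rays, under two hypotheses on the end invariant. It must be \emph{narrow}, meaning that big non-annular subsurface coefficients occur only in subsurfaces whose complement consists of annuli and three-holed spheres. Its annular coefficients must also be bounded.

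In complexity at most three, Brock and Masur \cite{bm} described all asymptotic classes by laminations. Minsky and Modami \cite{mimo} later proved bottleneck and visibility theorems for certain pairs of rays that are strongly asymptotic to thick parts of strata.

\medskip

In this paper we show that product strata are the only obstruction. Call a multicurve $\sigma$ \emph{splitting} if at least two components of $S\setminus\sigma$ are not three-holed spheres. Let $\Sigma\subset\X$ be the union of the closures of the strata of splitting multicurves. We say that an infinite ray $r$ is \emph{weakly recurrent} if
\[
\limsup_{t\to\infty}d(r(t),\Sigma)>0 .
\]
Equivalently, there are $\epsilon>0$ and $t_n\to\infty$ such that no splitting multicurve has total length less than $\epsilon$ on $r(t_n)$. All other curves may become arbitrarily short, and nothing is required between the times $t_n$.

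\begin{thm}\label{thm:main}\textnormal{(Weakly recurrent ending lamination theorem)}
Let $r$ be a weakly recurrent WP geodesic ray in $\Teich(S)$. Its ending lamination is $\lambda\cup\partial Y$, where $\lambda$ is a minimal lamination that fills a large subsurface $Y\subseteq S$. Every ray whose ending lamination contains $\lambda$ is strongly asymptotic to $r$.
\end{thm}

Thus two rays with the same ending lamination are either strongly asymptotic or both converge to $\Sigma$. Recurrent rays are weakly recurrent, so the theorem contains that of \cite{bmm1}. Weakly recurrent rays are also visible; see Theorem \ref{thm:vis}.

Our second result detects weak recurrence from the lamination. An \emph{$R$-window} of a hierarchy path $\rho$ consists of indices $i<j$ and a large subsurface $Z$, possibly $S$, such that $\partial Z\subset\rho(i)\cap\rho(j)$ and
\[
d_W(\rho(i),\rho(j))\le R\quad\text{for every non-annular }W\subsetneq Z .
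\]
Its \emph{length} is $d_Z(\rho(i),\rho(j))$.

\begin{thm}\label{thm:window}\textnormal{(Window ending lamination theorem)}
Let $\lambda$ be a minimal lamination that fills a large subsurface $Y$, and let $\rho$ be a hierarchy path from a marking $\nu^-$ to $\nu^+=\lambda\cup\partial Y$. Suppose that, for some $R$, the path $\rho$ has $R$-windows of arbitrarily large length. Then there is a weakly recurrent ray with ending lamination $\nu^+$, and every ray whose ending lamination contains $\lambda$ is strongly asymptotic to it.
\end{thm}

Outside the windows the subsurface coefficients are arbitrary, and annular coefficients are arbitrary everywhere. Narrow pairs always have long windows. So the annular hypothesis can be deleted from both the main theorem and the divergence condition of \cite{mod2}.

\begin{cor}\label{cor:narrow}
The conclusion of Theorem \ref{thm:window} holds whenever $(\nu^-,\nu^+)$ is narrow. If moreover $Y\ne S$, every ray whose ending lamination contains $\lambda$ diverges in moduli space.
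\end{cor}

Finally, we determine the surfaces on which the exceptional case of Theorem \ref{thm:main} occurs for a minimal filling lamination. Write $\xi(S)$ for the complexity of $S$.

\begin{thm}\label{thm:sharp}\textnormal{(Filling laminations)}
If $\xi(S)\le3$, any two rays with the same minimal filling ending lamination are strongly asymptotic. If $\xi(S)\ge4$, there are two rays with the same minimal filling ending lamination that are not asymptotic.
\end{thm}

With ``asymptotic'' in place of ``strongly asymptotic'', the first statement is due to Brock and Masur \cite{bm}. The introduction of \cite{bmm1} reports examples, due to Brock, of distinct rays with the same filling ending lamination. We know of no published proof. We claim no priority for this phenomenon, and we include a construction that works on every surface with $\xi(S)\ge4$. We do not determine which of the rays converging to $\Sigma$ are characterized by their ending laminations.

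\medskip

As in \cite{bmm1,mod2}, we derive the ending lamination theorem from visibility and the strict convexity of length functions. There are two new ingredients. First, in place of ruled surfaces and curvature estimates, we show in \S\ref{sec:contraction} that flat regions in ultralimits of $\X$ lie in the limit of $\Sigma$. This is a version for ultralimits of Wolpert's description of flats in $\X$ \cite{wol1}, and it is insensitive to twisting. For earlier $\CAT(0)$ contraction arguments in this setting see \cite{ham,sul}. Second, we show in \S\ref{sec:control} that a WP geodesic passes through every long window, whatever its combinatorics elsewhere. The proof compares convexity of length along WP geodesics with decay of length along Teichm\"uller rays. The theorems above are then proved in \S\ref{sec:asymptotic} and \S\ref{sec:filling}.

\section{Background}

\subsection{Curve complexes and hierarchy paths}\label{sub:cc}

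Let $S$ be a connected oriented surface of genus $g$ with $b$ punctures, with $\xi(S)=3g-3+b\ge1$. A \emph{domain} is an essential connected subsurface $Y\subseteq S$ with $\xi(Y)\ge1$. In particular, annuli are not domains. We regard $\partial Y$ as a multicurve. By a \emph{minimal lamination} we mean the support of a measured lamination that is minimal and is not a closed curve. It fills a unique domain.

A domain $Z$ is \emph{large} if each component of $S\setminus Z$ is an annulus or a three-holed sphere. If $Z$ is not large, then $\partial Z$ is splitting. If $Z$ is large, then every curve that does not cross $\partial Z$ lies in $Z$ or belongs to $\partial Z$, and every domain not contained in $Z$ is cut by $\partial Z$. Moreover no submulticurve of $\partial Z$ is then splitting, because omitting a curve of $\partial Z$ only enlarges the complementary component that contains $Z$.

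We write $\pi_Y$ for subsurface projection to the curve complex $\CC(Y)$, and $d_Y(P,Q)$ for the diameter of $\pi_Y(P)\cup\pi_Y(Q)$. A pair $(\nu^-,\nu^+)$ is \emph{$A$-narrow} if every domain $Z$ with $d_Z(\nu^-,\nu^+)>A$ is large. A sequence $P_0,\dots,P_k$ is \emph{$K$-aligned in $Y$} if
\[
\sum_{i=1}^k d_Y(P_{i-1},P_i)\le d_Y(P_0,P_k)+K .
\]
Subsequences of a $K$-aligned sequence are $K$-aligned. We use the following results, in which $M_0$ depends only on $S$.

\begin{enumerate}[(C1)]
\item Each $\CC(Y)$ is Gromov hyperbolic \cite{mm1}. Its boundary consists of the minimal laminations filling $Y$. If curves converge to a boundary point $\lambda$, every projective accumulation point of them is supported on $\lambda$ \cite{kla}.
\item If $W\subsetneq Z$ are domains and $d_W(P,Q)>M_0$, every geodesic in $\CC(Z)$ from $\pi_Z(P)$ to $\pi_Z(Q)$ passes within $M_0$ of $\partial W$ \cite{mm2}.
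\item Let $\nu^-$ be a marking or a pants decomposition. Let $\nu^+$ be a pants decomposition, or $\lambda\cup\partial Y$ as in Theorem \ref{thm:window}. There is a hierarchy path $\rho$ of pants decompositions from $\nu^-$ to $\nu^+$, and every such path has the following properties; see \cite{mm2} and \cite[\S2]{mod1}. Any three terms, taken in order, are $M_0$-aligned in every domain $Z$, and $d_Z(\rho(i),\rho(j))\le d_Z(\nu^-,\nu^+)+M_0$. If $d_Z(\nu^-,\nu^+)>L+M_0$, there are $i<j$ with $\partial Z\subset\rho(i)\cap\rho(j)$ and $d_Z(\rho(i),\rho(j))\ge L$. In the lamination case $d_Y(\nu^-,\nu^+)=\infty$, and for large $n$ there are curves $\gamma_n\in\rho(n)$ in $Y$ that converge to $\lambda$.
\item A quasi-geodesic in the pants graph whose endpoints form an $A$-narrow pair stays within bounded distance of a hierarchy path joining them. The bound depends only on $A$, $S$ and the quasi-geodesic constants \cite[\S5]{mod1}; compare \cite[\S4]{bmm2}.
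\end{enumerate}

\subsection{The Weil-Petersson metric}

Geodesics have unit speed, and rays are infinite. For $\CAT(0)$ geometry and ultralimits we refer to \cite{bh}. For the next three statements see \cite{dw,wol1,wol2}.

\begin{enumerate}[(W1)]
\item The space $\X$ is complete and $\CAT(0)$, and $\X/\Mod(S)$ is compact. It is the disjoint union of the strata $\St(\sigma)$ of surfaces pinched along a multicurve $\sigma$. Each stratum is convex. It is isometric to the product of the negatively curved spaces $\Teich(Y)$, over the domains $Y$ that are components of $S\setminus\sigma$, and its closure $\cS(\sigma)$ is the product of their completions. A small closed ball about a point of $\St(\sigma)$ meets only strata $\St(\sigma')$ with $\sigma'\subseteq\sigma$, and meets $\cS(\sigma)$ in a compact set. The interior of a geodesic from $\St(\sigma)$ to $\St(\sigma')$ lies in $\St(\sigma\cap\sigma')$.
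\item The length $\ell_\mu(z)$ of a measured lamination $\mu$ is jointly continuous in $\mu$ and $z\in\Teich(S)$. For $\mu\neq0$ it is strictly convex along geodesics of $\Teich(S)$. It extends to a continuous convex function $\X\to[0,\infty]$. On $\St(\sigma)$ this function is infinite if $i(\mu,\sigma)>0$, and otherwise is the length of $\mu$ on the pinched surface.
\item We have $d(z,\cS(\sigma))\le\sqrt{2\pi\ell_\sigma(z)}$. Conversely, $\ell_\sigma(z)$ is small whenever $d(z,\cS(\sigma))$ is small, uniformly in $z$ and $\sigma$.
\end{enumerate}

In particular $\Sigma$ is closed and $\Mod(S)$-invariant. It is the union of the strata $\St(\sigma)$ for which $\sigma$ contains a splitting multicurve. If $\Sigma$ is empty, we set $d(\cdot,\Sigma)=\infty$.

Every $z\in\X$ has a \emph{Bers pants decomposition}, whose curves have length at most a constant $L_S$. We use it to define $\pi_Y(z)$. For a pants decomposition $P$, let $c_P$ be the single point of $\St(P)$. By (W3), $c_P$ is uniformly close to every point at which $P$ is a Bers pants decomposition. The collar lemma gives
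\begin{equation}\label{eq:collar}
i(\mu,\gamma)\le \kappa(\ell_\gamma(z))\,\ell_\mu(z)
\end{equation}
for every curve $\gamma$ and $z\in\Teich(S)$, where $\kappa$ is increasing and $\kappa(0^+)=0$.

\begin{enumerate}[(W1)]\setcounter{enumi}{3}
\item Bers pants decompositions define a quasi-isometry from $\X$ to the pants graph \cite{br}. Hence, for each sufficiently large threshold, $d(x,y)$ is comparable, up to multiplicative and additive constants, to the sum of those $d_Y(x,y)$ that exceed the threshold, as $Y$ ranges over all domains \cite{mm2}.
\item Let $g_n\colon[0,T]\to\X$ be geodesics. After passing to a subsequence, there are $\psi_n\in\Mod(S)$, a multicurve $\tau$ and $t_*\in(0,T)$ such that $\psi_ng_n(t_*)$ converges to a point of $\St(\tau)$ and $\ell_\tau(\psi_ng_n(t))\to0$ for all $t\in[0,T]$. This is part of Wolpert's Geodesic Limit Theorem \cite{wol1}, in the form stated in \cite[\S2.2]{mod2}.
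\end{enumerate}

We also need two facts about Teichm\"uller geodesics.

\begin{enumerate}[(T1)]
\item The WP distance is at most a constant multiple of the Teichm\"uller distance \cite{lin}. For a multicurve $Q$ we have $\ell_Q^2\le2\pi|\chi(S)|\Ext_Q$, where $\Ext$ is extremal length. From each point there is a Teichm\"uller ray $G$ with $\Ext_Q(G(t))=e^{-2t}\Ext_Q(G(0))$. The function $\Ext^{1/2}$ is continuous and homogeneous on measured laminations \cite{ker}.
\item Let $G$ be a Teichm\"uller geodesic, $Y$ a domain, and $a\le b\le c$. Then $G(a),G(b),G(c)$ are $M_0$-aligned in $Y$. If both $d_Y(G(a),G(b))$ and $d_Y(G(b),G(c))$ exceed $M_0$, then $\ell_{\partial Y}(G(b))\le M_0$ \cite[Theorems A and B]{raf}.
\end{enumerate}

\subsection{End invariants}\label{sub:end}

Let $r$ be a ray in $\Teich(S)$. An \emph{ending measure} of $r$ is a measured lamination representing a projective limit of distinct Bers curves along $r$. Since $r$ is unbounded, it has infinitely many Bers curves, so ending measures exist. A \emph{pinching curve} is a curve whose length tends to zero along $r$. The \emph{ending lamination} is the union of the pinching curves and the supports of the ending measures. It is a lamination, and each ending measure has bounded length along $r$ \cite[\S2]{bmm1}. Geodesics that reach $\X\setminus\Teich(S)$ in finite time have no ending measures, so we lose nothing by excluding them.

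Let $\partial\X$ be the set of asymptotic classes of rays in $\X$, with the cone topology. Let $\partial_\mu\X$ be the set of classes that contain a ray on which $\ell_\mu$ is bounded.

\begin{lem}\label{lem:bounded}
Let $\zeta\in\partial_\mu\X$, and suppose $\ell_\mu(z)<\infty$. Then $\ell_\mu$ is non-increasing along the ray $r$ from $z$ to $\zeta$. If $z\in\Teich(S)$, then $r\subset\Teich(S)$, and $\mu$ has zero intersection number with every pinching curve and every ending measure of $r$.
\end{lem}

\begin{proof}
Some sublevel set of $\ell_\mu$ contains $z$ and a ray to $\zeta$. It is closed and convex, so it contains $r$. A bounded convex function on a half-line is non-increasing. If $z\in\Teich(S)$, then $r\subset\Teich(S)$ by (W1). The claim about pinching curves follows from \eqref{eq:collar}. The same inequality bounds $i(\mu,\gamma_n)$ for distinct Bers curves $\gamma_n$, while $\ell_{\gamma_n}(z)\to\infty$. This gives the claim about ending measures.
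\end{proof}

\section{Contraction away from the product strata}\label{sec:contraction}

We first locate the flat regions in ultralimits of $\X$. Fix a non-principal ultrafilter $\omega$. An ultralimit $\X_\omega$, taken with arbitrary base points and without rescaling, is a complete $\CAT(0)$ space.

\begin{lem}\label{lem:flat}
Let $F\subset\X_\omega$ be isometric to a convex subset of the Euclidean plane with non-empty interior. Then $\lim_\omega d(p_n,\Sigma)=0$ for every point $(p_n)$ of $F$.
\end{lem}

\begin{proof}
The function $(p_n)\mapsto\lim_\omega d(p_n,\Sigma)$ is $1$-Lipschitz. So it suffices to find a zero in each open disc $B\subset F$.

Let $p=(p_n)\in B$. Since $\X/\Mod(S)$ is compact, there are $\psi_n\in\Mod(S)$ and $\hat p\in\X$ with $\lim_\omega d(\psi_np_n,\hat p)=0$. The orbit of $\hat p$ depends only on $p$, and hence so does the number $k(p)$ of curves pinched at $\hat p$. Choose $p\in B$ to minimize $k(p)$, and let $\hat p\in\St(\sigma)$. Choose $u>0$ so that the closed ball $E$ of radius $2u$ about $\hat p$ has the properties in (W1).

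Let $q=(q_n)\in B$ satisfy $d(p,q)<u$. Choose $\varphi_n$ and $\hat q$ with $\lim_\omega d(\varphi_nq_n,\hat q)=0$. The points $q_n'=\psi_n\varphi_n^{-1}\hat q$ satisfy $\lim_\omega d(q_n',\psi_nq_n)=0$, so they lie in $E$ for $\omega$-almost all $n$. Each has $k(q)\ge|\sigma|$ pinched curves. By the choice of $E$, they therefore lie in the compact set $E\cap\cS(\sigma)\subset\St(\sigma)$. It follows that $\psi_nq_n$ converges along $\omega$ to a point $\iota(q)\in\St(\sigma)$.

The map $\iota$ preserves distances, so it embeds a Euclidean disc isometrically in $\St(\sigma)$. If $\sigma$ were not splitting, $\St(\sigma)$ would be a point or a single negatively curved Teichm\"uller space, and would contain no flat triangle. Hence $\sigma$ is splitting and $\hat p\in\Sigma$.
\end{proof}

A \emph{$\delta$-passage} of a geodesic $h$ is a closed interval of length one in its domain that contains a time $s$ with $d(h(s),\Sigma)\ge\delta$. A weakly recurrent ray has infinitely many disjoint $\delta$-passages for some $\delta>0$.

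\begin{lem}\label{lem:radial}
Given $\delta,\epsilon,\theta>0$, there is $N$ with the following property. Let $h$ be a geodesic segment with $N$ disjoint $\delta$-passages. Let $C\subset\X$ be a closed convex set such that $f(s)=d(h(s),C)\ge\epsilon$ for all $s$. Then one of these passages $[s,s+1]$ satisfies
\[
|f(s+1)-f(s)|\ge1-\theta .
\]
\end{lem}

\begin{proof}
Suppose there is a counterexample for every $N$. The function $f$ is convex and $1$-Lipschitz, so its slope varies by at most $2/N$ on one of the passages. We obtain geodesics $g_n\colon[0,1]\to\X$, each containing a point at distance at least $\delta$ from $\Sigma$, and closed convex sets $C_n$. After passing to a subsequence, the functions $f_n=d(g_n(\cdot),C_n)\ge\epsilon$ satisfy
\[
f_n(s)-f_n(0)\to as,\qquad |a|<1 .
\]
Replacing $C_n$ by a closed neighborhood of itself, we may assume $\min f_n=\epsilon$.

Take the ultralimit based at $g_n(0)$. It contains a geodesic $g$ and a closed convex set $C_\omega$ such that $d(g(s),C_\omega)$ is positive and affine with slope $a$. For $i=0,1$, let $p_i$ be the nearest point of $C_\omega$ to $g(i)$, and let $\alpha_i$ be the angle at $g(i)$ between $p_i$ and $g(1-i)$. We have $d(g(s),C_\omega)\le d(g(s),p_i)$, with equality at $s=i$. The first variation formula \cite[II.3.6]{bh} therefore gives $\cos\alpha_0\le-a$ and $\cos\alpha_1\le a$. Thus $\alpha_0+\alpha_1\ge\pi$.

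If $p_0=p_1$, the comparison triangle of $g(0),g(1),p_0$ has angle zero at $p_0$. This forces $|a|=1$, so in fact $p_0\ne p_1$. The quadrilateral $g(0),g(1),p_1,p_0$ has angles at least $\pi/2$ at $p_0$ and $p_1$, so its angle sum is at least $2\pi$. By the Flat Quadrilateral Theorem \cite[II.2.11]{bh}, the sum equals $2\pi$ and the convex hull is a Euclidean quadrilateral. It has two right angles, hence non-empty interior. It contains $g$, which contradicts Lemma \ref{lem:flat}.
\end{proof}

We say that $f$ has \emph{slope at least $a$} on an interval if $f(s')-f(s)\ge a(s'-s)$ for all $s<s'$ in it. Upper bounds on the slope are defined similarly.

\begin{prop}\label{prop:bottleneck}\textnormal{(Bottleneck)}
Given $\delta,\epsilon>0$, there is $N$ with the following property. Let $h$ be a geodesic segment with $N$ disjoint $\delta$-passages, and let $x,y\in\X$. Suppose that $d(h(\cdot),x)$ has slope at least $1/2$ and $d(h(\cdot),y)$ has slope at most $-1/2$. Then some point of $h$ is at distance less than $\epsilon$ from $[x,y]$.
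\end{prop}

\begin{proof}
Assume $\epsilon<1$, and take $N$ from Lemma \ref{lem:radial} with $\theta=\epsilon/10$. Put $C=[x,y]$, and suppose that $f=d(h(\cdot),C)\ge\epsilon$. Reversing $h$ and exchanging $x$ and $y$ if necessary, we find $s$ with $f(s+1)\le f(s)-1+\theta$. Since $f$ is $1$-Lipschitz, $f(s+\epsilon)\le f(s)-\epsilon+\theta$.

Let $p$ be the nearest point of $C$ to $w=h(s)$. Let $w'$ be the point of $[w,p]$ at distance $\epsilon-\theta$ from $w$. Then $w'$ is the nearest point to $w$ in the closed $(f(s)-\epsilon+\theta)$-neighborhood of $C$. This convex set contains $h(s+\epsilon)$, so
\[
d(w',h(s+\epsilon))^2\le\epsilon^2-(\epsilon-\theta)^2<\epsilon^2/4 .
\]
Projection to $C$ is $1$-Lipschitz and fixes $x$, so $d(p,x)\le d(w,x)$. By convexity $d(w',x)\le d(w,x)$. Hence $d(h(s+\epsilon),x)<d(h(s),x)+\epsilon/2$, contrary to the hypothesis on $x$.
\end{proof}

\section{Combinatorial control}\label{sec:control}

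In this section we show that WP geodesics pass through long windows. It is convenient to define windows without reference to a hierarchy.

\begin{definition}\label{def:window}
An \emph{$R$-window between} pants decompositions $P$ and $Q$ consists of a large domain $Z$ and pants decompositions $U,V\supset\partial Z$ such that
\begin{enumerate}[(i)]
\item $d_W(U,V)\le R$ for every domain $W\subsetneq Z$, and
\item $P,U,V,Q$ are $R$-aligned in $Z$.
\end{enumerate}
Its \emph{core} is the geodesic $h\colon[0,\Lambda]\to\cS(\partial Z)$ from $c_U$ to $c_V$.
\end{definition}

Throughout the section we fix $R$ and consider such a window. All constants depend only on $R$ and $S$ unless stated otherwise, and the constant $K$ may increase from line to line.

\begin{lem}\label{lem:core}
There are $K,T,\delta>0$ such that:
\begin{enumerate}[(a)]
\item $d_W(h(s),h(s'))\le K$ for all $s,s'$ and all domains $W\ne Z$;
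\item $s\mapsto\pi_Z(h(s))$ is a $(K,K)$-quasi-geodesic in $\CC(Z)$;
\item every subsegment of $h$ of length $T$ contains a point at distance at least $\delta$ from $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
A domain not contained in $Z$ is cut by $\partial Z$, which is pinched along $h$. This proves (a) for such domains. Together with (i), it also shows that $(U,V)$ is $K$-narrow. By (W4) and (C4), the Bers pants decompositions along $h$ stay uniformly close to a hierarchy path from $U$ to $V$. Now (i) and (C3) give (a) for $W\subsetneq Z$. Part (b) follows from (a) and (W4).

By (b), we can choose $T$ so that no curve of $\CC(Z)$ has length at most $L_S$ at two points of $h$ that are at distance $T$ from each other. Suppose that (c) fails for this $T$ and every $\delta$. Then there are subsegments $g_n$ of length $T$, in cores of $R$-windows with domains $Z_n$, such that $\max_t d(g_n(t),\Sigma)\to0$. Apply (W5). Since $\Sigma$ is closed and invariant, $\tau$ contains a splitting multicurve.

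For large $n$, the multicurve $\psi_n^{-1}\tau$ is short at both ends of $g_n$, so it does not cross $\partial Z_n$. It is not contained in $\partial Z_n$, because $Z_n$ is large. So one of its curves is a vertex of $\CC(Z_n)$, which contradicts the choice of $T$.
\end{proof}

By (b), (ii) and hyperbolicity,
\begin{equation}\label{eq:aligned}
h(s_0),\ h(s_1),\ V,\ Q\quad\text{are $K$-aligned in $Z$ whenever }s_0\le s_1 .
\end{equation}
The next lemma says that the length of $Q$ can be reduced by moving forward along the core. It is essential that the radius $D$ be fixed before $M$ is chosen.

\begin{lem}\label{lem:shorten}
There is $D>0$ such that the following holds for all sufficiently large $M$. Let $0\le s_0\le s_1-M$ and $s_1\le\Lambda-M$. If $z\in\Teich(S)$ and $d(z,h(s_0))\le1$, there is $z'\in\Teich(S)$ with
\[
d(z',h(s_1))<D\qquad\text{and}\qquad\ell_Q(z')\le\tfrac14\ell_Q(z).
\]
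\end{lem}

\begin{proof}
In this proof $K$ never depends on $M$. Put $w=h(s_1)$, and let $P'$ be a Bers pants decomposition of $z$. By \eqref{eq:aligned}, the sequence $P',w,V,Q$ is $K$-aligned in $Z$. By Lemma \ref{lem:core}(b), both $d_Z(P',w)$ and $d_Z(w,V)$ are at least $M/K-K$. In particular $P'\ne Q$ for large $M$, so $i(P',Q)\ge1$.

\medskip\noindent\emph{Removing the twisting.}
We claim that there is $z_0\in\Teich(S)$, with Bers pants decomposition $P'$, such that
\begin{equation}\label{eq:untwist}
\Ext_Q(z_0)^{1/2}\le K\,i(P',Q)\le K^2\,\ell_Q(z).
\end{equation}
The second inequality follows from \eqref{eq:collar}. For the first, fix Dehn--Thurston coordinates $(m_\alpha,t_\alpha)_{\alpha\in P'}$ and a surface on which $P'$ is a Bers pants decomposition. On that surface, continuity and homogeneity give $\Ext^{1/2}\le K\sum(m_\alpha+|t_\alpha|)$. The constant is uniform, since there are finitely many pants decompositions up to $\Mod(S)$. A product $\varphi$ of Dehn twists about curves of $P'$ takes $Q$ to a multicurve with $|t_\alpha|\le\max(m_\alpha,1)$ for all $\alpha$. Since $\sum m_\alpha=i(P',Q)\ge1$, we may take $z_0$ to be the image of the fixed surface under $\varphi^{-1}$.

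Let $G$ be the Teichm\"uller ray from $z_0$ given by (T1). Then
\begin{equation}\label{eq:decay}
\ell_Q(G(t))\le Ke^{-t}\ell_Q(z).
\end{equation}
So $Q$ is a Bers pants decomposition of $G(t)$ for large $t$. By (T2), the sequence $P',G(t),Q$ is $K$-aligned in every domain, for every $t$.

\medskip\noindent\emph{The ray $G$ passes near $w$.}
The path $\pi_Z\circ G$ has bounded jumps. So there is $t$ such that $z'=G(t)$ satisfies $|d_Z(P',z')-d_Z(P',w)|\le K$. Both $z'$ and $w$ are aligned between $P'$ and $Q$ in $Z$. Hyperbolicity therefore gives $d_Z(z',w)\le K$.

For large $M$, both $d_Z(P',z')$ and $d_Z(z',Q)$ are large, so (T2) gives $\ell_{\partial Z}(z')\le M_0$. Hence $d_W(z',w)\le K$ for every domain $W$ not contained in $Z$.

Now let $W\subsetneq Z$, and suppose that $d_W(z',w)>M_0$. By (C2), $\partial W$ is within $K$ of $\pi_Z(w)$ in $\CC(Z)$. Since $w,V,Q$ are aligned, a geodesic from $\pi_Z(V)$ to $\pi_Z(Q)$ stays at distance at least $d_Z(w,V)-K$ from $\pi_Z(w)$. For large $M$, a second application of (C2) gives $d_W(V,Q)\le M_0$. Lemma \ref{lem:core}(a) bounds $d_W(P',V)$ and $d_W(P',w)$, so $d_W(P',Q)\le K$. As $P',z',Q$ are aligned in $W$, we get $d_W(P',z')\le K$. Hence $d_W(z',w)\le K$.

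All the coefficients of the pair $(z',w)$ are now bounded independently of $M$. By (W4), $d(z',w)<D$ for a constant $D$ independent of $M$.

Finally, $z_0$ and $z$ are both uniformly close to $c_{P'}$, so $d(z_0,z')\ge M-K$. By (T1), $t\ge M/K-K$. For large $M$, the estimate \eqref{eq:decay} gives $\ell_Q(z')\le\ell_Q(z)/4$.
\end{proof}

\begin{lem}\label{lem:slope}
There is $\Lambda_0$ such that, if $\Lambda>\Lambda_0$, the function $d(h(\cdot),c_Q)$ has slope at most $-1/2$ on $[0,\Lambda-\Lambda_0]$, and $d(h(\cdot),c_P)$ has slope at least $1/2$ on $[\Lambda_0,\Lambda]$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $f=d(h(\cdot),c_Q)$. We first fix $M\ge4D$ large enough for Lemma \ref{lem:shorten} and for \eqref{eq:inf} below. We then take $\Lambda_0$ much larger than $M$. By Lemma \ref{lem:core}(c), a sufficiently long subsegment of $h$ has any prescribed number of disjoint $\delta$-passages.

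Suppose the claim fails. By convexity, $f$ has slope at least $-1/2$ on $[\Lambda-\Lambda_0,\Lambda]$. The set where $f<1$ is an interval of length at most $2$. So $[\Lambda-\Lambda_0,\Lambda-\Lambda_0/2]$ contains a long interval on which $f\ge1$. Lemma \ref{lem:radial}, with $\epsilon=1$ and $\theta=1/4$, gives a unit interval there on which $f$ changes by at least $3/4$. This change must be an increase. Therefore $f$ has slope at least $1/2$ on $[\Lambda-\Lambda_0/2,\Lambda]$.

Put $s_1=\Lambda-M$. By \eqref{eq:aligned} and Lemma \ref{lem:core}(b), $d_Z(h(s_1),Q)\ge M/K-K$. For large $M$, it follows that $Q$ is not a Bers pants decomposition at any point within $D$ of $h(s_1)$. Thus
\begin{equation}\label{eq:inf}
m:=\inf\{\ell_Q(q):q\in\Teich(S),\ d(q,h(s_1))<D\}>0 .
\end{equation}
Choose $q$ in this set with $\ell_Q(q)<2m$. The convex function $d(h(\cdot),q)$ is less than $D$ at $s_1$, and is at least $s_1-s-D$ at $s$. So it has slope at most $-1/2$ on $[0,s_1-4D]$.

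Apply Proposition \ref{prop:bottleneck}, with $x=c_Q$ and $y=q$, to the restriction of $h$ to $[\Lambda-\Lambda_0/2,s_1-M]$. We obtain $s_0$ in this interval and a point $z$ in the interior of $[c_Q,q]$ with $d(z,h(s_0))<1$. By (W1), $z\in\Teich(S)$. Since $\ell_Q(c_Q)=0$, convexity gives $\ell_Q(z)\le\ell_Q(q)<2m$. Lemma \ref{lem:shorten} now produces $z'\in\Teich(S)$ with $d(z',h(s_1))<D$ and $\ell_Q(z')<m/2$. This contradicts the definition of $m$.
\end{proof}

\begin{thm}\label{thm:pass}\textnormal{(Passing through a window)}
Given $R,\epsilon>0$, there is $\Lambda_1$ with the following property. If $h\colon[0,\Lambda]\to\X$ is the core of an $R$-window between $P$ and $Q$, then
\[
d(h(s),[c_P,c_Q])<\epsilon\qquad\text{whenever }\Lambda_1\le s\le\Lambda-\Lambda_1 .
\]
\end{thm}

\begin{proof}
Choose $\Lambda_1>\Lambda_0$ so that every subsegment of a core of length $\Lambda_1-\Lambda_0$ has the number of $\delta$-passages required by Proposition \ref{prop:bottleneck}. We may assume $\Lambda\ge2\Lambda_1$. By that proposition and Lemma \ref{lem:slope}, the function $d(h(\cdot),[c_P,c_Q])$ is less than $\epsilon$ somewhere in $[\Lambda_0,\Lambda_1]$ and somewhere in $[\Lambda-\Lambda_1,\Lambda-\Lambda_0]$. This function is convex, so the theorem follows.
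\end{proof}

\section{Strongly asymptotic rays}\label{sec:asymptotic}

In this section rays may lie anywhere in $\X$, unless we say otherwise. We first prove strong asymptoticity and visibility, and then turn to laminations.

\begin{lem}\label{lem:strong}\textnormal{(Asymptotic implies strongly asymptotic)}
If a weakly recurrent ray $r$ stays within bounded distance of a closed convex set $C$, then $d(r(t),C)\to0$. In particular, every ray asymptotic to $r$ is strongly asymptotic to $r$, and is itself weakly recurrent.
\end{lem}

\begin{proof}
The function $d(r(\cdot),C)$ is bounded and convex. So it is non-increasing, and its slope tends to zero. A positive limit would contradict Lemma \ref{lem:radial} on a late segment of $r$.

Now let $C$ be the image of an asymptotic ray $r'$, and let $r'(u(t))$ be its nearest point to $r(t)$. Then $u(t)\to\infty$, and $|u(t)-u(s)|-|t-s|\to0$ as $s,t\to\infty$. It follows that $u(t)-t$ converges, so the rays are strongly asymptotic.
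\end{proof}

We may therefore speak of weakly recurrent points of $\partial\X$.

\begin{thm}\label{thm:vis}\textnormal{(Visibility)}
Let $\zeta\in\partial\X$ be weakly recurrent, and let $\eta\in\partial\X$ be any other point. Every closed convex set $C$ that contains rays to $\zeta$ and to $\eta$ contains a bi-infinite geodesic from $\eta$ to $\zeta$.
\end{thm}

\begin{proof}
Let $r,r'\subset C$ be rays to $\zeta,\eta$, with Busemann functions $b,b'$. The slope of the convex function $b'\circ r$ increases to a limit $a\in[-1,1]$. If $a=-1$, then $b'$ decreases at unit speed along $r$, which means that $\zeta=\eta$. So $a>-1$.

Outside a horoball $\{b'\le c\}$, the distance to that horoball equals $b'-c$. Apply Lemma \ref{lem:radial} to late segments of $r$, with $c$ sufficiently negative. This shows that $|a|=1$, and hence $a=1$.

Choose $t_0$ with $b'(r(t_0))-b'(r(t_0-1))>1/2$. For large $n$ the same inequality holds with $d(\cdot,r'(n))$ in place of $b'$. So $d(r(\cdot),r'(n))$ has slope at least $1/2$ on $[t_0,\infty)$. The function $d(r(\cdot),r(n))$ has slope $-1$ on $[0,n]$. By Proposition \ref{prop:bottleneck}, there is $t_1$ such that, for all large $n$, some point $z_n\in[r'(n),r(n)]$ is within distance $1$ of $r([t_0,t_1])$. Thus the points $z_n$ lie in $C\cap B$ for a fixed closed ball $B$.

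The functions $F_n=d(\cdot,r(n))+d(\cdot,r'(n))-2n$ decrease to the convex Lipschitz function $F=b+b'$, and $z_n$ minimizes $F_n$. For every $w\in\X$,
\[
F(z_n)\le F_n(z_n)\le F_n(w)\to F(w).
\]
So $\inf F$ is finite and $F(z_n)\to\inf F$. In a complete $\CAT(0)$ space, a decreasing sequence of non-empty bounded closed convex sets has a common point, because the projections of a base point to them form a Cauchy sequence. Applying this to the sets $C\cap B\cap\{F\le\inf F+1/k\}$, we find a minimum point $z\in C$ of $F$.

The rays $g^+,g^-$ from $z$ to $\zeta,\eta$ lie in $C$. Since $b(g^+(t))=b(z)-t$ and $F(g^+(t))\ge F(z)$, we have $b'(g^+(t))\ge b'(z)+t$. Also $b'(g^-(s))=b'(z)-s$. Hence $d(g^+(t),g^-(s))\ge s+t$, and the two rays form a geodesic line.
\end{proof}

The next lemma is standard; compare \cite[Lemma 8.1]{mod1}.

\begin{lem}\label{lem:exist}
Let $\mu$ be supported on a minimal lamination that fills a domain $Y$. Then $\ell_\mu$ is bounded on some ray in $\cS(\partial Y)$.
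\end{lem}

\begin{proof}
By (W1) and (W2), it suffices to find such a ray in $\Teich(Y)$. Fix $x\in\Teich(Y)$, and choose curves $\gamma_n$ in $Y$ and weights $a_n>0$ with $a_n\gamma_n\to\mu$. Join $x$ to a point of the completion at which $\gamma_n$ is pinched. Along this segment $\ell_{\gamma_n}\le\ell_{\gamma_n}(x)$.

A subsequence of the initial vectors converges. Let $g$ be the maximal geodesic in $\Teich(Y)$ with the limiting initial vector. By continuity of the geodesic flow and of length, $\ell_\mu\le\ell_\mu(x)$ along $g$. If $g$ had finite length, it would converge to a point at which some curve of $Y$ is pinched. That curve crosses $\mu$, so $\ell_\mu$ would tend to infinity. Hence $g$ is a ray.
\end{proof}

The following argument, including the use of a sum of transverse measures, adapts \cite[\S4]{bmm1} and \cite[\S6]{mod2}.

\begin{prop}\label{prop:unique}
Let $\mu$ be supported on a minimal lamination $\lambda$ that fills a domain $Y$. Suppose that $\zeta\in\partial_\mu\X$ is weakly recurrent. Then:
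\begin{enumerate}[(1)]
\item $\partial_{\mu'}\X=\{\zeta\}$ for every non-zero transverse measure $\mu'$ on $\lambda$;
\item $Y$ is large, and every ray in $\Teich(S)$ to $\zeta$ has ending lamination $\lambda\cup\partial Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\partial_\mu\X$ contains a point $\eta\ne\zeta$. Theorem \ref{thm:vis}, applied to a sublevel set of $\ell_\mu$, gives a line $g$ from $\eta$ to $\zeta$ on which $\ell_\mu$ is bounded. By (W1), $g$ lies in a single stratum $\St(\tau)$, and $i(\mu,\tau)=0$. Since $\zeta$ is weakly recurrent, $\tau$ is not splitting. So $\St(\tau)=\Teich(Z)$ for a single domain $Z$. As $\lambda$ is not a closed curve, it lies in $Z$. Then $\ell_\mu\circ g$ is strictly convex and bounded on $\mathbb R$, which is impossible. Hence $\partial_\mu\X=\{\zeta\}$.

By Lemma \ref{lem:exist}, $\ell_{\mu+\mu'}=\ell_\mu+\ell_{\mu'}$ is bounded on some ray in $\cS(\partial Y)$. The endpoint of that ray lies in $\partial_\mu\X$, so it is $\zeta$. Thus $\zeta\in\partial_{\mu'}\X$, and the previous paragraph applied to $\mu'$ proves (1).

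Since $\cS(\partial Y)$ contains a weakly recurrent ray, it is not contained in $\Sigma$. So $Y$ is large. Let $r\subset\Teich(S)$ be a ray to $\zeta$. By Lemma \ref{lem:strong} and (W3), each curve of $\partial Y$ is a pinching curve of $r$. By Lemma \ref{lem:bounded}, all pinching curves and ending measures of $r$ have zero intersection number with $\mu$. They are therefore supported in $\lambda\cup\partial Y$. Lemma \ref{lem:noleaf} below, whose proof is independent of this proposition, shows that the ending measures are supported on $\lambda$. This proves (2).
\end{proof}

\begin{lem}\label{lem:noleaf}
An ending measure of a weakly recurrent ray $r\subset\Teich(S)$ has no closed leaf.
\end{lem}

\begin{proof}
A closed leaf $\alpha$ has bounded length along $r$. By (W3) and Lemma \ref{lem:strong}, it is a pinching curve. The ending measure is a projective limit of distinct curves $\gamma_n$ that are Bers curves at times $t_n\to\infty$. For large $n$, the curve $\gamma_n$ differs from $\alpha$ and, by \eqref{eq:collar}, is disjoint from it. On the fixed surface $r(0)$, the geodesics $\gamma_n$ then avoid a collar of $\alpha$. So does the support of their limit, which is a contradiction.
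\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\zeta$ be the endpoint of $r$, and let $\mu$ be a component of an ending measure of $r$. By Lemma \ref{lem:noleaf}, its support $\lambda$ is a minimal lamination. Its length is bounded along $r$. So Proposition \ref{prop:unique}(2) gives the description of the ending lamination.

Suppose that the ending lamination of a ray $r'$ contains $\lambda$. Then some ending measure of $r'$ has a component $\mu'$ supported on $\lambda$, and $\ell_{\mu'}$ is bounded along $r'$. By Proposition \ref{prop:unique}(1), $r'$ ends at $\zeta$. By Lemma \ref{lem:strong}, it is strongly asymptotic to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $(Z_k,i_k,j_k)$ be $R$-windows of $\rho$ whose lengths tend to infinity, and put $P=\rho(0)$. By (C3), for every $n\ge j_k$ the triple $(Z_k,\rho(i_k),\rho(j_k))$ is an $(R+2M_0)$-window between $P$ and $\rho(n)$. Its core $h_k$ does not depend on $n$, and the length of $h_k$ tends to infinity by (W4).

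For large $k$, Lemma \ref{lem:core}(c) gives a point $w_k$ on $h_k$, within $T$ of the midpoint, with $d(w_k,\Sigma)\ge\delta$. Lemma \ref{lem:slope} shows that $d(c_P,w_k)\to\infty$. By Theorem \ref{thm:pass}, for large $k$ and all $n\ge j_k$, the segment $[c_P,c_{\rho(n)}]$ passes within $\delta/2$ of $w_k$.

By $\CAT(0)$ comparison, these segments are uniformly Cauchy on bounded time intervals. They converge to a ray that passes within $\delta/2$ of $w_k$ for all large $k$. Its endpoint $\zeta$ is therefore weakly recurrent, and $c_{\rho(n)}\to\zeta$ in the cone topology.

Fix $x\in\Teich(S)$. The segments $[x,c_{\rho(n)}]$ converge to the ray $r$ from $x$ to $\zeta$. Let $\gamma_n\in\rho(n)$ be the curves from (C3). By (C1), a subsequence of $\gamma_n/\ell_{\gamma_n}(x)$ converges to a measure $\mu$ on $\lambda$. By convexity, $\ell_{\gamma_n}\le\ell_{\gamma_n}(x)$ on $[x,c_{\rho(n)}]$. Hence $\ell_\mu\le1$ on $r$. By Proposition \ref{prop:unique}, the ending lamination of $r$ is $\lambda\cup\partial Y$, and Theorem \ref{thm:main} completes the proof.
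\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:narrow}]
We argue by complexity, in the spirit of \cite[\S3]{mod2}. Suppose the pair is $A$-narrow. Let $k$ be the least integer for which
\[
\sup\{d_Z(\nu^-,\nu^+):Z\text{ is a domain with }\xi(Z)=k\}=\infty .
\]
It exists because $d_Y(\nu^-,\nu^+)=\infty$. The coefficients of domains of smaller complexity are bounded by some $R_0$.

Given $L$, choose $Z$ of complexity $k$ with $d_Z(\nu^-,\nu^+)>\max(A,L+M_0)$. Then $Z$ is large. By (C3), it carries an $(R_0+M_0)$-window of $\rho$ of length at least $L$. So Theorem \ref{thm:window} applies. If $Y\ne S$, the curves of $\partial Y$ are pinching curves of every ray in question, so these rays diverge in moduli space.
\end{proof}

\section{Rays with a common filling lamination}\label{sec:filling}

We now prove Theorem \ref{thm:sharp}. The construction in high complexity moves through a chain of product regions, as in the spaces of Croke and Kleiner \cite{ck}.

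\subsection{Complexity at most three}

If $\xi(S)\le2$, there is no splitting multicurve, so every ray is weakly recurrent. If $\xi(S)=3$, a splitting multicurve is a single curve with a domain of complexity one on each side, and any two distinct such curves intersect. By (W3) and the collar lemma, the closures of their strata are uniformly separated. A ray that converges to $\Sigma$ therefore converges to one of these closures, and so has a pinching curve. Hence a ray with a minimal filling ending lamination is weakly recurrent, and Theorem \ref{thm:main} applies.

\subsection{Complexity at least four}

If $\xi(S)\ge4$, we can write $S=Y_1\cup F\cup Y_2$, where $F$ is a three-holed sphere and $Y_1,Y_2$ are the two components of its complement, both domains. Indeed, if $S$ has a puncture, let $F$ contain it, and let $Y_1$ be a one-holed torus or a three-times punctured disc. If $S$ is closed, its genus is at least three. We then let $Y_1$ be a one-holed torus, and attach $F$ to $Y_2$ along two curves.

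Put $W_i=Y_i\cup F$. Then $Y_i$ is large in $W_i$, and every curve of $S$ meets $W_1$ or $W_2$ essentially.

A \emph{configuration} consists of such a decomposition, pseudo-Anosov maps $f_i$ supported on $Y_i$, and attracting measured laminations $\mu_i$ of $f_i$, with chosen scales. Each $f_i$ has an axis in $\Teich(Y_i)$ \cite{dw}. We place it in the stratum $\Teich(Y_1)\times\Teich(Y_2)$ by fixing the other coordinate, and let $\zeta_i\in\partial\X$ be its attracting endpoint. Along this axis $\ell_{\mu_i}$ decreases, while the length of the other lamination is constant. Thus
\begin{equation}\label{eq:config}
\zeta_1\ne\zeta_2,\qquad\zeta_1,\zeta_2\in\partial_{\mu_1+\mu_2}\X .
\end{equation}

\begin{lem}\label{lem:perturb}
Given a configuration and a curve $\gamma$, there are configurations with $i(\mu_1'+\mu_2',\gamma)>0$ for which $(\mu_1'+\mu_2',\zeta_1',\zeta_2')$ is arbitrarily close to $(\mu_1+\mu_2,\zeta_1,\zeta_2)$.
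\end{lem}

\begin{proof}
We may assume that $i(\mu_1+\mu_2,\gamma)=0$, so $f_1$ and $f_2$ fix $\gamma$. We may also assume that $\gamma$ meets $W_1$ essentially. Let $\mu^-$ be a repelling lamination of $f_1$, and let $\zeta^-$ be the repelling endpoint of its axis. A high power $\varphi$ of a pseudo-Anosov map supported on $W_1$ satisfies
\[
i(\varphi\mu_1,\gamma)>0\qquad\text{and}\qquad i(\varphi\mu_1,\mu^-)>0 .
\]
Apply $f_1^n\varphi$ to the configuration. This leaves $Y_2$, $f_2$, $\mu_2$ and $\zeta_2$ unchanged, and $i(f_1^n\varphi\mu_1,\gamma)=i(\varphi\mu_1,\gamma)>0$. Since $i(\varphi\mu_1,\mu^-)>0$, suitable positive multiples of $f_1^n\varphi\mu_1$ converge to $\mu_1$ \cite[Appendix]{iva}. We use these multiples as the new $\mu_1'$. It remains to prove that $f_1^n\varphi\zeta_1\to\zeta_1$.

We work in the completion of $\Teich(W_1)$, which embeds in $\X$ as a convex subset. Since $Y_1$ is large in $W_1$, the axis $a$ of $f_1$ is disjoint from the set $\Sigma$ of the surface $W_1$. By periodicity it stays a definite distance from that set. So $\zeta_1$, $\zeta^-$ and $\varphi\zeta_1$ are weakly recurrent for $W_1$. By Proposition \ref{prop:unique}(2), rays to $\zeta^-$ and to $\varphi\zeta_1$ have different ending laminations, so $\zeta^-\ne\varphi\zeta_1$.

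Theorem \ref{thm:vis} and Lemma \ref{lem:strong} give a line $g$ from $\zeta^-$ to $\varphi\zeta_1$ with $d(g(t),a(t))\to0$ as $t\to-\infty$. Let $u$ be the translation length of $f_1$. Then
\[
d\big(f_1^ng(t-nu),a(t)\big)=d\big(g(t-nu),a(t-nu)\big)\to0
\]
locally uniformly in $t$. Hence the forward endpoints $f_1^n\varphi\zeta_1$ converge to $\zeta_1$.
\end{proof}

To finish, fix $x\in\Teich(S)$ and enumerate the curves of $S$ as $\gamma_1,\gamma_2,\dots$. Apply Lemma \ref{lem:perturb} to these curves in turn. At stage $j$, let $\mu^{(j)}$ be the sum of the two laminations, and let $r_1^{(j)},r_2^{(j)}$ be the rays from $x$ to the two endpoints. Making the successive perturbations small enough, we arrange that:
\begin{itemize}
\item $\mu^{(j)}$ converges to a measured lamination $\mu$ with
\[
i(\mu,\gamma_j)\ge\tfrac12 i(\mu^{(j)},\gamma_j)>0\quad\text{for every }j;
\]
\item $r_i^{(j)}$ converges locally uniformly to a ray $r_i$, and $r_1(1)\ne r_2(1)$.
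\end{itemize}
The rays $r_1,r_2$ start at $x$ and are distinct, so they are not asymptotic. They lie in $\Teich(S)$ by (W1). By \eqref{eq:config} and Lemma \ref{lem:bounded}, $\ell_{\mu^{(j)}}\le\ell_{\mu^{(j)}}(x)$ along $r_i^{(j)}$. Passing to the limit, $\ell_\mu$ is bounded along both $r_1$ and $r_2$.

Since $\mu$ crosses every curve, its support is minimal and fills $S$. By Lemma \ref{lem:bounded}, this support is the ending lamination of both rays. This completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
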